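# Crossing phase separation in minimal time in a composite few-body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational shortcuts to adiabaticity for three harmonically trapped bosons fail when one interaction is held at a large value $G$ and the other is driven through the phase-separation transition. We treat this problem for large $G$ in the full continuum model. An explicit smooth, repulsive ramp reaches the target in a time $t_*+O(\sqrt G)$, where $t_*\propto G$ is given in closed form. After two parameters are adjusted, its infidelity and irreversible work are smaller than any power of $1/G$. We prove that $t_*$ is asymptotically minimal among repulsive ramps with $o(G)$ oscillations, and that no ramp of any sign, size or frequency gains more than a factor $2.02$. Finally, we show that an arbitrarily weak modulation of the trap lowers the minimal time from order $G$ to order $\ln G$.

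**Keywords:** shortcuts to adiabaticity; quantum speed limits; cold atoms; few-body systems

## Introduction

Correlated states of a few cold atoms are usually prepared by changing an interaction slowly, which competes with the finite lifetime of the sample. Shortcuts to adiabaticity (STAs) aim to reach the same state sooner [1]. For contact interactions, fast ramps have been designed variationally [2,3] and by numerical optimal control [4,5]. Neither approach certifies that a ramp is the fastest possible, or tells whether a failure is due to the method or to the system.

Kahan, Fogarty, Li and Busch [3] met such a failure for two bosons $A$ and an impurity $B$ in a one-dimensional trap. Their STA works well unless the atoms must change their order. With one coupling held at 20 and the other ramped to 40, neither the STA nor their reference ramp reached the target for durations up to about 40. They suggested modulating the trap and left the problem open.

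Several ingredients of a solution are known. Strongly repulsive atoms are described at low energy by a spin chain [6,7], and resonant transfer at $g^A=2g^{AB}$ appears in [8]. In a two-level system with controlled detuning, the fastest protocol combines resonant evolution with phase kicks [9]. Compressing the trap accelerates spin exchange [10,11], although Ref. [10] notes that its derivation breaks down under parametric resonance. These low-energy models do not cover a start from zero coupling, and they cannot exclude faster routes through excited states.

In this work we construct an STA across the transition and prove matching speed limits, keeping all excited states. We also determine the order of the gain that trap modulation allows. The main tool is an exact identity, which supplies a state that the controlled interaction does not see.

Sec. 1 introduces the model and Sec. 2 derives the identity. The STA is constructed in Sec. 3, and Sec. 4 proves the speed limits. Sec. 5 treats the modulated trap. Three technical lemmas are proved in the appendices.

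## 1. Model

We use the units and Jacobi coordinates of [3], $X=(x_1-x_2)/\sqrt2$ and $Y=(x_1+x_2-2x_3)/\sqrt6$, with $\rho^2=X^2+Y^2$. The centre of mass separates, and the relative Hamiltonian is

$$H=H_0+g^AV_A+g^{AB}V_{AB},\qquad H_0=\tfrac12(-\nabla^2+\rho^2).\tag{1}$$

Here $\langle\psi,V_\nu\psi\rangle=\int_{\Gamma_\nu}|\psi|^2d\ell$, with contact lines $\Gamma_A=\{X=0\}$ and $\Gamma_{AB}=\{X=\pm\sqrt3\,Y\}$. We work with functions even in both $X$ and $Y$. This sector contains the ground state and is preserved by the dynamics.

One coupling, labelled $h$, is held at $G$. The other, labelled $c$, follows a real, piecewise smooth ramp $g(t)$ from $0$ to $\lambda G$, with $\lambda>0$ fixed. As in [3], *system driving* means $g=g^A$ and *impurity driving* means $g=g^{AB}$. The unsuccessful cases of [3] have $G=20$ and $\lambda=2$.

The system starts in the ground state $\psi_i$ at $g=0$. The target is the ground state $\psi_f$ at $g=\lambda G$, with energy $E_f$. We assess a ramp by

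$$\mathcal F=|\langle\psi_f,\psi(t_f)\rangle|^2,\qquad \langle W_{irr}\rangle=\langle H\rangle_{t_f}-E_f .$$

The quadratic forms (1) are bounded below and share one domain. Hence there is a unitary propagator that preserves this domain, solves the Schrödinger equation weakly, and satisfies $\frac{d}{dt}\langle H\rangle=\langle\dot H\rangle$ between jumps of $g$ [12]. We remove a global phase and write $i\dot\psi=(H-4)\psi$. For a differentiable test state $y(t)$ in the domain of $H(t)$,

$$i\frac{d}{dt}\langle y,\psi\rangle=\langle(H-4)y,\psi\rangle+i\langle\dot y,\psi\rangle.\tag{2}$$

Error terms refer to the $L^2$ or operator norm unless stated otherwise, and their constants do not depend on $G$. The dependence on the couplings is controlled as follows (Appendix A).

**Lemma 1.** *The resolvent $(H+1)^{-1}$ is Lipschitz in each variable $1/(1+g^\nu)$, uniformly for $g^A,g^{AB}\in[0,\infty]$. An infinite coupling means a Dirichlet condition.*

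By the resolvent identity, the same holds for $(H-z)^{-1}$ away from the spectrum, and so for projections onto isolated groups of levels.

## 2. Strongly interacting states

When both couplings are infinite, the contact lines cut the plane into six wedges of opening $\pi/3$. A Dirichlet wedge of opening $\Theta$ has the levels

$$1+\pi l/\Theta+2n,\qquad l\ge1,\ n\ge0.\tag{3}$$

The spectrum therefore consists of integers and begins with $4$ and $6$. The ground level is a plane $\mathcal S$, with projection $\Pi$, spanned by

$$\varphi_{\rm in}=\tfrac1{\sqrt2}S\,\mathbf 1_{X^2>3Y^2},\qquad \varphi_{\rm out}=\tfrac12S\,\mathbf 1_{X^2<3Y^2},\qquad S=\mathcal N|X(X^2-3Y^2)|e^{-\rho^2/2}.$$

The constant $\mathcal N=\sqrt{2/\pi}$ normalizes $S$ on each wedge. The impurity lies between the $A$ atoms in $\varphi_{\rm in}$ and outside them in $\varphi_{\rm out}$. We define

$$\varphi_A=\varphi_{\rm out},\qquad \varphi_{AB}=\tfrac1{\sqrt3}(\sqrt2\,\varphi_{\rm in}+\varphi_{\rm out}),$$

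$$u_A=\tfrac{\mathcal N}2(3Y^2-X^2)e^{-\rho^2/2},\qquad u_{AB}=\sqrt3\,\mathcal NX^2e^{-\rho^2/2}.$$

On every ray, $S$ has the inward normal derivative $f=3\mathcal N\rho^2e^{-\rho^2/2}$. For $p\in\mathcal S$ the normal derivative thus jumps by $\langle\varphi_A,p\rangle f$ across $\Gamma_A$ and by $\frac{\sqrt3}2\langle\varphi_{AB},p\rangle f$ across $\Gamma_{AB}$. Since $u_A=f/2$ on $\Gamma_A$ and $u_{AB}=\sqrt3f/4$ on $\Gamma_{AB}$,

$$(H_0-4)p=-\sum_\nu\langle\varphi_\nu,p\rangle V_\nu u_\nu.\tag{4}$$

The state $p$ vanishes on all contact lines, $u_A$ vanishes on $\Gamma_{AB}$, and $u_{AB}$ vanishes on $\Gamma_A$. With $s_\nu=1/g^\nu$, we obtain the exact identity

$$\chi_p=p+\sum_\nu s_\nu\langle\varphi_\nu,p\rangle u_\nu,\qquad (H-4)\chi_p=\sum_\nu s_\nu\langle\varphi_\nu,p\rangle r_\nu.\tag{5}$$

The remainders $r_\nu=(H_0-4)u_\nu$ are square integrable:

$$r_A=-\tfrac{\mathcal N}2(2+3Y^2-X^2)e^{-\rho^2/2},\qquad r_{AB}=-\sqrt3\,\mathcal N(1+X^2)e^{-\rho^2/2}.$$

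Pairing (4) with $u_\nu$ gives $\Pi r_\nu=-k_\nu\varphi_\nu$, where $k_\nu=\int_{\Gamma_\nu}u_\nu^2\,d\ell$. Explicitly,

$$k_A=2J,\qquad k_{AB}=3J,\qquad J=\frac14\int_0^\infty f^2d\rho=\frac{27}{16\sqrt\pi}.$$

Let $P$ project onto the two lowest levels of $H$, and let $s=\max_\nu s_\nu$ be small. Lemma 1 gives $P=\Pi+O(s)$ and $(H-4)P=O(s)$, so $(H-4)P=(H-4)P\Pi+O(s^2)$. Applying $P$ to (5) now yields

$$(H-4)P=-K+O(s^2),\qquad K=\sum_\nu s_\nu k_\nu|\varphi_\nu\rangle\langle\varphi_\nu|.\tag{6}$$

This is the spin-chain Hamiltonian of [6–8]. Since $\dot P=O(|\dot s_c|)$, it follows that

$$\frac{d}{dt}P\psi=iKP\psi+O(|\dot s_c|+s^2).\tag{7}$$

The *dark state* $\varphi_d\in\mathcal S$ is the unit vector orthogonal to $\varphi_c$ for which $\varphi_h=(\varphi_c+\sqrt2\,\varphi_d)/\sqrt3$. In the basis $(\varphi_c,\varphi_d)$,

$$K=\frac1G\begin{pmatrix}k_cG/g+k_h/3&v\\ v&2k_h/3\end{pmatrix},\qquad v=\frac{\sqrt2}3k_h.\tag{8}$$

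The diagonal entries agree at $g=\lambda_*G$, where $\lambda_*=3k_c/k_h$. By (6), the target and the first excited state at $g=\lambda G$ are

$$\psi_f=\cos\vartheta\,\varphi_c+\sin\vartheta\,\varphi_d+O(1/G),\qquad \psi_f'=-\sin\vartheta\,\varphi_c+\cos\vartheta\,\varphi_d+O(1/G).\tag{9}$$

The angle $\vartheta\in(0,\pi/2)$ and the characteristic time are

$$\cot2\vartheta=\frac{\lambda_*/\lambda-1}{2\sqrt2},\qquad t_*=\frac{\vartheta\,G}{v}.\tag{10}$$

The final gap is at least $2v/G+O(G^{-2})$, so

$$\langle W_{irr}\rangle\ge\left[2v/G+O(G^{-2})\right](1-\mathcal F).\tag{11}$$

A ramp that fails to reorder the atoms therefore leaves irreversible work at least of order $1/G$.

Put $u=\sqrt{2/3}\,u_h$, $r=\sqrt{2/3}\,r_h$, $M=\|r\|$ and $\bar v=\sqrt{M^2-2v^2}$. Gaussian integrals give the following values.

| | system driving | impurity driving |
|---|---|---|
| $\varphi_d$ | $\varphi_{\rm in}$ | $(\sqrt2\varphi_{\rm out}-\varphi_{\rm in})/\sqrt3$ |
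| $v$ | $\sqrt2J\approx1.346$ | $2\sqrt2J/3\approx0.898$ |
| $\lambda_*$ | $2$ | $9/2$ |
| $\lVert u\rVert^2$ | $3$ | $2$ |
| $M^2$ | $11$ | $14/3$ |
| $\bar v/v$ | $2.017$ | $1.947$ |
| $t_*/G$ at $\lambda=2$ | $0.583$ | $0.643$ |

We also need the levels $E_1\le E_2\le\dots$ when $g$ is not large (Appendix A).

**Lemma 2.** *Let $G=\infty$. Then $E_2=4$, with eigenvector $\varphi_d$, for all $g\in[0,\infty]$. Moreover $E_1<4$ for $g<\infty$, and $E_3>4$ for $g>0$. At $g=0$ the spectrum begins with $\frac52,4,\frac92$ for system driving and with $2,4,4,6$ for impurity driving.*

By Lemma 1 and compactness, two gap bounds hold uniformly for large $G$. The ground state is isolated on every bounded range of $g\ge0$, and the two lowest levels are separated from the rest for all $g\ge1$.

## 3. Shortcut to adiabaticity

Let $\eta$ increase from $\eta(0)=0$ to $\eta(1)=1$, with $\eta'(x)\propto\exp[-1/(x(1-x))]$. Set $L=\sqrt G$. The ramp has four stages and two parameters, $\alpha\in[1,2]$ and $\beta\in[0,\pi/2]$. In each stage, $t$ is counted from its start and $\eta=\eta(t/L)$.

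1. For a time $L$, take $g=\eta$.
2. For a time $L$, take $g=(\lambda_*G)^{\eta}$.
3. For a time $\beta G/v$, hold $g=\lambda_*G$.
4. For a time $L$, take
$$\frac1g=\frac{1-\eta}{\lambda_*G}+\frac{\eta}{\lambda G}+\frac{\alpha\,\eta'}{k_cL}.$$

The ramp is smooth and non-negative. Stage 3 exchanges the atoms resonantly. Stage 4 briefly weakens the interaction to correct the relative phase, as a smooth version of the kick in [9].

**Theorem 1.** *For both system and impurity driving, the choice $\alpha=\pi/2$, $\beta=\vartheta$ gives*

$$t_f=t_*+3\sqrt G,\qquad 1-\mathcal F=O(G^{-1}),\qquad \langle W_{irr}\rangle=O(G^{-2}).$$

*Moreover, there are $\alpha,\beta$ within $O(G^{-1/2})$ of these values for which $1-\mathcal F$ and $\langle W_{irr}\rangle$ are $O(G^{-n})$ for every $n$.*

To bound the work we must control excitations in the energy norm $\|\psi\|_+=\|H^{1/2}\psi\|$. We use the following version of Nenciu's adiabatic theorem [13], proved in Appendix B.

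**Lemma 3.** *Let $g\ge0$ be smooth on $[t_1,t_2]$, with all derivatives vanishing at both ends and $|\partial_t^kg|\le C_k\mu^k(1+g)$ for $k\ge1$. Let $Q$ project off the lowest level, or off the two lowest levels, assumed separated from the rest by a gap $\Delta$. Put $\Lambda=\int|\dot g|(1+g)^{-1}dt$. Then for every $n$,*

$$\|Q\psi(t_2)\|_+\le e^{C\Lambda}\left(\|Q\psi(t_1)\|_++C_n'(t_2-t_1)\mu^{n+1}\right).$$

*Here $C$ is absolute, and $C_n'$ depends only on $n$, $\Delta$ and the $C_k$.*

*Proof of Theorem 1.* We first bound the loss to higher levels. With $w=1/(x(1-x))$ we have $|\eta^{(k+1)}|\le C_kw^{2k}e^{-w}$. Treating $w\le\ln G$ and $w>\ln G$ separately gives

$$|\eta^{(k+1)}|\le C_k(\ln G)^{2k}(\eta'+1/G).$$

Thus $|\partial_t^k(1/g)|\le C_k\mu^k/g$ in stage 4, with $\mu=(\ln G)^2/\sqrt G$. By the chain rule, all four stages satisfy the derivative bound of Lemma 3 with this $\mu$.

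Stages 1–3 are monotone. In stage 4, $1/g$ is a monotone function comparable to $1/G$ plus a single bump. Hence $\Lambda=O(\ln G)$, and $e^{C\Lambda}$ is at most a fixed power of $G$. We apply Lemma 3 to the ground state in stage 1 and to the two lowest levels afterwards. At the ends of stages 2–4,

$$\|(1-P)\psi\|_+=O(G^{-n})\quad\text{for every }n.\tag{12}$$

Next we follow the state within the two lowest levels. After stage 2 we have $P=\Pi+O(1/G)$. Inequality (16) below, whose derivation is independent of this section, gives $\langle\varphi_d,\psi\rangle=O(L/G)$. Up to a phase, therefore, $\psi=\varphi_c+O(G^{-1/2})$.

In stage 3, $K=v(\sqrt2+\sigma_x)/G$, with $\sigma_x$ the Pauli matrix. The error in (7) integrates to $O(1/G)$. Up to a phase, the state becomes $\cos\beta\,\varphi_c+i\sin\beta\,\varphi_d+O(G^{-1/2})$.

In stage 4, $K=(\alpha\eta'/L)|\varphi_c\rangle\langle\varphi_c|+O(1/G)$. The integrated errors are $O(L/G+1/L)$. Up to a phase that is continuous in $\beta$,

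$$\psi(t_f)=e^{i\alpha}\cos\beta\,\varphi_c+i\sin\beta\,\varphi_d+O(G^{-1/2}),\tag{13}$$

uniformly in $\alpha$ and $\beta$. By (9), the amplitude of the first excited state is

$$A(\alpha,\beta)=-e^{i\alpha}\cos\beta\sin\vartheta+i\sin\beta\cos\vartheta+O(G^{-1/2}).$$

That state lies $O(1/G)$ above the target. Hence (12) gives

$$1-\mathcal F=|A|^2+O(G^{-n}),\qquad \langle W_{irr}\rangle\le C|A|^2/G+O(G^{-n}).\tag{14}$$

At $(\pi/2,\vartheta)$ we have $A=O(G^{-1/2})$, which proves the first claim.

For the second, write $x=(\alpha-\pi/2,\beta-\vartheta)$. Then $A=Dx+O(|x|^2+G^{-1/2})$, where $Dx=x_1\sin\vartheta\cos\vartheta+ix_2$ is an invertible real-linear map from $\mathbb R^2$ to $\mathbb C$. The exact amplitude is continuous in $x$. The map $x\mapsto x-D^{-1}A(x)$ sends a disc of radius $CG^{-1/2}$ into itself, so it has a fixed point by Brouwer's theorem. There $A=0$, and (14) completes the proof. ∎

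## 4. Driving in a static trap

We now show that a duration of order $G$ is unavoidable. For $p=\varphi_d$, identity (5) reads

$$\chi=\varphi_d+u/G,\qquad (H-4)\chi=r/G.\tag{15}$$

The state $\chi$ vanishes on $\Gamma_c$, so (15) holds for every real $g$. By (2), $|\frac d{dt}\langle\chi,\psi\rangle|\le M/G$, whatever the energy of $\psi$.

The initial energy is at most $5/2$, by Lemma 2 and monotonicity in $G$. Pairing (15) with $\psi_i$ therefore gives $|\langle\chi,\psi_i\rangle|\le2M/(3G)$. Since also $\|u\|\le2M/3$, we find for **every $G>0$ and every ramp**

$$|\langle\varphi_d,\psi(t)\rangle|\le\frac MG\left(t+\frac43\right).\tag{16}$$

To obtain the sharp constant, call a family of ramps *regular* if $g\ge0$ and the total variation of $1/(1+g)$ is $o(G)$. This includes all non-negative ramps with $o(G)$ monotone pieces, with arbitrary heights and jumps.

**Theorem 2.** *Consider ramps with $t_f/G\to T$ as $G\to\infty$. Let $w=v$ if they are regular, and $w=\bar v$ otherwise. If $wT\le\vartheta$, then*

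$$\limsup_{G\to\infty}\mathcal F\le\cos^2(\vartheta-wT).\tag{17}$$

*In particular, $\mathcal F\to1$ requires $t_f\ge(1-o(1))\,t_*$ for regular ramps. For arbitrary ramps it requires $t_f\ge t_*/2.02$ at large $G$.*

By (11), the same times are needed for $\langle W_{irr}\rangle=o(1/G)$. By (13), the ramp of Sec. 3 with $\alpha=\pi/2$ and $\beta=vT$ attains (17) with $w=v$. It is thus asymptotically the best regular ramp at every duration up to $t_*$.

*Proof.* Continue each ramp as a constant beyond $t_f$, and use the slow time $\sigma=t/G$. The functions $z_G(\sigma)=\langle\chi,\psi(G\sigma)\rangle$ are $M$-Lipschitz, and $z_G(0)\to0$. Take a subsequence realizing the upper limit in (17) along which $z_G\to z$ uniformly. Then $\langle\varphi_d,\psi\rangle\to z$ as well.

Since $\Pi r=-v\varphi_c-\sqrt2v\varphi_d$, the vector $r'=r+\sqrt2v\varphi_d$ is orthogonal to $\varphi_d$ and has norm $\bar v$. Equation (2) becomes

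$$iz_G'+\sqrt2v\langle\varphi_d,\psi\rangle=\langle r',\psi\rangle.$$

We claim that on every interval $I$,

$$\limsup_{G\to\infty}\left|\int_I\langle r',\psi\rangle\,d\sigma\right|\le w\int_I\sqrt{1-|z|^2}\,d\sigma.\tag{18}$$

For $w=\bar v$ this is the Cauchy–Schwarz inequality.

For regular ramps we use a regularized resolvent, as in the gapless adiabatic theorem [14]. Fix $\delta>0$ and put $y=(H-4+i\delta)^{-1}r'$, so that

$$r'=(H-4)y+i\delta y.$$

By Lemma 1, $y(t)$ has total variation $o(G)$, including jumps. By (2), the first term therefore contributes $o(1)$ to the integral in (18).

In the second term, Lemma 1 lets us replace $y$ by its value $y_\infty(g)$ at $G=\infty$, with an error that tends to zero uniformly in $g$. Since $\varphi_d$ is an eigenvector at $G=\infty$, the vector $y_\infty(g)$ is orthogonal to it. Thus (18) holds with $w$ replaced by

$$w_\delta=\max_{g\in[0,\infty]}\delta\|y_\infty(g)\|.$$

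As $\delta\downarrow0$, the quantity $\delta\|y_\infty(g)\|$ decreases to the norm of the projection of $r'$ onto the level $4$. Lemma 2 identifies this limit.

- At $g=\infty$ it is $|\langle\varphi_c,r'\rangle|=v$.
- For impurity driving at $g=0$, the additional eigenvector is $\zeta=\pi^{-1/2}|X|(2-\rho^2)e^{-\rho^2/2}$, and $|\langle\zeta,r'\rangle|=\sqrt3/(4\sqrt\pi)<v$.
- In all other cases it is zero.

For $\epsilon>0$, the open sets $\{g:\delta\|y_\infty(g)\|<v+\epsilon\}$ grow as $\delta$ decreases and cover the compact set $[0,\infty]$. Hence $\limsup_{\delta\to0}w_\delta\le v$, which proves (18).

It follows that $|iz'+\sqrt2vz|\le w\sqrt{1-|z|^2}$ almost everywhere. The term $\sqrt2vz$ only rotates the phase, so $|z|'\le w\sqrt{1-|z|^2}$. With $z(0)=0$ this gives $|z(T)|\le\sin wT$. Finally, (9) yields

$$\limsup\sqrt{\mathcal F}\le\sin\vartheta\,|z(T)|+\cos\vartheta\sqrt{1-|z(T)|^2}\le\cos(\vartheta-wT).\qquad ∎$$

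## 5. Driving in the presence of trap modulations

We now replace $\rho^2$ in (1) by $\omega(t)^2\rho^2$, with $\omega$ piecewise smooth and $1\le\omega\le\Omega$. The bound $\Omega>1$ is fixed and may be arbitrarily close to $1$. The held coupling, the initial state and the target are unchanged.

**Theorem 3.** *Fix $\epsilon\in(0,1)$. For both kinds of driving and all sufficiently large $G$:*

*(a) There is a protocol with $g\ge0$, $\mathcal F\ge1-\epsilon$ and $t_f\le C_\Omega\,\epsilon^{-1}\ln G$.*

*(b) Every protocol with $\mathcal F\ge\cos^2\vartheta+\epsilon$ has $t_f\ge\ln G/[2(\Omega^2-1)]$.*

Both parts use the standard scaling transformation [15]. If $\ddot b+\omega^2b=b^{-3}$ and

$$\psi(\mathbf x,t)=b^{-1}e^{i\dot b\rho^2/(2b)}\,\tilde\psi(\mathbf x/b,\tau),\qquad d\tau=dt/b^2,$$

then, up to a global phase, $\tilde\psi$ evolves in the static trap with couplings $bg$ and $bG$.

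*Proof of (a).* We may take $\epsilon$ small. Constants may depend on $\Omega$.

**A squeezing cycle.** We use repeated frequency jumps, as in [16]. Starting at rest from $b_0$ with constant $\omega$,

$$b^2=b_0^2\cos^2\omega t+(\omega b_0)^{-2}\sin^2\omega t.$$

A quarter period takes $b$ monotonically to rest at $1/(\omega b_0)$ and advances $\tau$ by $\pi/2$.

Starting from $b=1$, apply $m$ pairs of quarter periods at frequencies $(\Omega,1)$, followed by $m$ pairs at $(1,\Omega)$. The turning points are $1,\Omega^{-1},\Omega,\dots,\Omega^{-m},\Omega^m$, and then the same values in reverse. The cycle ends at rest with $b=1$ and lasts less than $2\pi m$.

Geometric sums show that $\int d\tau/b$ and the total variation of $1/b$ are $O(\Omega^m)$. On the quarter period from $\Omega^{-m}$ to $\Omega^m$, we have $\int d\tau/b=\int(\ddot b+b)\,dt\ge\Omega^m$. Choose the largest $m$ with $\Omega^m\le\epsilon G$. Then

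$$\kappa=\frac1G\int_{\rm cycle}\frac{d\tau}b$$

lies between two positive constants times $\epsilon$, and the cycle lasts $O(\ln G)$.

**Effect of one cycle.** Keep $g=\lambda_*G$, and let $U$ be the propagator of the cycle. In the scaled frame $s_\nu=1/(bg^\nu)$. Both $\max s_\nu$ and $\int(s_\nu+|\partial_\tau s_\nu|)\,d\tau$ are $O(\kappa)$. For a unit vector $p\in\mathcal S$, (5) gives

$$(i\partial_\tau-H+4)\chi_p=\sum_\nu\langle\varphi_\nu,p\rangle\,(iu_\nu\partial_\tau s_\nu-s_\nu r_\nu).$$

By Duhamel's formula, the solution starting from $p$ satisfies $\tilde\psi=p+O(\kappa)$ throughout the cycle.

Now integrate (2) with $y=\chi_q$, $q\in\mathcal S$. Replacing $\tilde\psi$ by $p$ on the right costs $O(\kappa^2)$. The terms with $\partial_\tau s_\nu$ then integrate to zero, because $b$ returns to $1$. At both ends $\chi_q=q+O(1/G)$. Therefore, on $\mathcal S$,

$$\Pi U\Pi=1+i\kappa v(\sqrt2+\sigma_x)+O(\kappa^2+1/G).\tag{19}$$

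**Repeating the cycle.** Each cycle can also excite higher levels with amplitude $O(\kappa)$, and these amplitudes could add coherently. We prevent this by phase randomization [17]. Apply $n=\lfloor\vartheta/(v\kappa)\rfloor$ cycles. Before, between and after them, wait at $\omega=1$ for independent times drawn uniformly from $[0,2\pi]$.

The mean propagator of a wait is $\Phi(H)$, where

$$\Phi(E)=\frac1{2\pi}\int_0^{2\pi}e^{-i(E-4)t}dt.$$

This function is continuous and vanishes at infinity. It equals $1$ at $E=4$ and $0$ at all other integers. By (3) and Lemma 1, $\Phi(H)\to\Pi$ in norm as $G\to\infty$.

Since $n=O(1/\epsilon)$ stays bounded, independence and (19) show that the mean propagator of the whole sequence is

$$(\Pi U\Pi)^n+o(1)=e^{i\vartheta(\sqrt2+\sigma_x)}\Pi+O(\epsilon)+o(1).$$

**The full protocol.** First ramp $g$ from $0$ to $1/\epsilon$ with the profile $\eta$. By Lemma 3, a duration independent of $G$ keeps the state within $\epsilon$ of the ground state. By (6), this ground state is $\varphi_c+O(\epsilon)$.

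Next apply the sequence above. Then hold $g=1/\epsilon$ for a time $\pi/(2k_c\epsilon)$. By (6), this multiplies $\varphi_c$ by $i$ and fixes $\varphi_d$, with error $O(\epsilon)$. Finally set $g=\lambda G$.

By (9), the mean overlap with $\psi_f$ has modulus $1-O(\epsilon)$. The mean fidelity is at least the square of this modulus, so some choice of waiting times has $\mathcal F\ge1-O(\epsilon)$. For large $G$ the total duration is $O(\epsilon^{-1}\ln G)$. Rescaling $\epsilon$ proves (a). ∎

*Proof of (b).* Choose $b$ with $b(t_f)=1$ and $\dot b(t_f)=0$. The quantity $\mathcal E=\dot b^2+b^2+b^{-2}$ satisfies

$$|\dot{\mathcal E}|=2(\omega^2-1)|b\dot b|\le(\Omega^2-1)\mathcal E.$$

Hence $|\dot b|$ and $1/b$ never exceed $B=\sqrt2\,e^{(\Omega^2-1)t_f/2}$.

In the scaled frame, apply (2) to $y=\varphi_d+u/(bG)$, which satisfies (15) with $G$ replaced by $bG$. Since $\int(b^{-3}+|\dot b|b^{-2})\,dt\le2t_fB^3$,

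$$|\langle\varphi_d,\psi(t_f)\rangle|\le|\langle\varphi_d,\tilde\psi(0)\rangle|+C(1+t_f)B^3/G.$$

Up to $O(1/G)$, $\psi_i$ equals the initial ground state at $G=\infty$. That state is orthogonal to $\varphi_d$ on every circle $\rho=\text{const}$. For system driving their supports are disjoint. For impurity driving it is proportional to $|X|e^{-\rho^2/2}$, and its product with $\varphi_d$ varies as $\cos\phi\cos3\phi$ in the polar angle $\phi$. The scaling transformation is unitary and acts only on $\rho$, so $\langle\varphi_d,\tilde\psi(0)\rangle=O(1/G)$.

By (9), the assumed fidelity keeps $|\langle\varphi_d,\psi(t_f)\rangle|$ bounded away from zero. Thus $(1+t_f)e^{3(\Omega^2-1)t_f/2}\ge cG$ for some $c>0$, which implies (b). ∎

## 6. Conclusions & Outlook

The phase-separation transition that stopped the variational STA of [3] can be crossed with the same single control. The time required is $t_*=\vartheta G/v$ to leading order, and the irreversible work can be made smaller than any power of $1/G$. The linear growth with $G$ is imposed by a dark state, so no better ansatz can remove it. Modulating the trap does remove it: at any fixed, sufficiently high fidelity the minimal time becomes of order $\ln G$.

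The results have three limitations.

- Apart from (16), they are asymptotic in $G$. For the parameters of [3], Eq. (10) gives $t_*\approx11.7$ for system driving and $t_*\approx12.9$ for impurity driving. These values exclude the switching stages, and we have not evaluated the error constants at $G=20$.
- For rapidly oscillating or attractive ramps, the optimal constant is determined only within a factor $2.02$.
- Theorem 3 controls the fidelity but not the irreversible work. Its protocol stretches and compresses the cloud by factors of order $\epsilon G$, over which the one-dimensional harmonic model must remain valid.

It would be interesting to find analogues of (15) for larger mixtures, and so to decide which of their reordering processes obey similar speed limits.

## Appendix A. Accuracy of the strong-coupling limit

*Proof of Lemma 1.* Let $R=(H+1)^{-1}$, and let $\gamma$ restrict a function to one contact line $\Gamma$, which carries the coupling $g$. Removing non-negative potentials increases the heat kernel and hence the resolvent kernel. Thus $|RF|\le R_\Gamma|F|$ pointwise, where $R_\Gamma=(-\frac12\nabla^2+1+g\delta_\Gamma)^{-1}$.

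Take the Fourier transform along $\Gamma$, with momentum $k$, and let $x$ be the normal coordinate. With $q=\sqrt{2+k^2}$, the free Green function is $e^{-q|x|}/q$. Solving for the value on the line gives

$$\widehat{\gamma R_\Gamma F}(k)=\frac1{q+g}\int e^{-q|x|}\hat F(x,k)\,dx.$$

Cauchy–Schwarz and Plancherel's theorem yield $\|\gamma R\|\le1/(1+g)$.

The derivative $\partial R/\partial g^\nu=-RV_\nu R$ is a sum of at most two terms $-(\gamma R)^*(\gamma R)$. Its norm is therefore at most $2/(1+g^\nu)^2$, which is the Lipschitz bound. The limit $g^\nu\to\infty$ is the Dirichlet resolvent, by monotone convergence of forms. ∎

*Proof of Lemma 2.* By (4), $(H_0-4)\varphi_d$ is supported on $\Gamma_h$, and $\varphi_d$ vanishes on all contact lines. It is therefore an eigenvector at $G=\infty$ for every $g$.

At $g=0$, system driving has wedges of opening $2\pi/3$ and $\pi/3$, and symmetry selects odd $l$ in (3). Impurity driving has the levels $1+n_X+n_Y$, with $n_X$ odd and $n_Y$ even. This gives the stated spectra.

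Every level is non-decreasing in $g$. Since $E_2=4$ at both $g=0$ and $g=\infty$, it equals $4$ throughout. Equation (6) gives $E_1=4-k_c/g+O(g^{-2})$, so $E_1<4$ for all finite $g$. For system driving, $E_3\ge9/2$.

For impurity driving, suppose $E_3=4$ at some finite $g>0$. The span of the three lowest eigenvectors contains a plane orthogonal to the ground state of $H(0)$. On this plane, $4\le H(0)\le H(g)\le4$ as forms. The plane is thus the level $4$ of $H(0)$, and all its functions vanish on $\Gamma_{AB}$. But this level contains $|X|(2-\rho^2)e^{-\rho^2/2}$, which does not vanish there. Finally, $E_3=6$ at $g=\infty$. ∎

## Appendix B. Accuracy of adiabatic following

*Proof of Lemma 3.* We follow the recursion of [13] in the instantaneous norms $\|\psi\|_\pm=\|H^{\pm1/2}\psi\|$. The trace inequality $V_c\le CH_0$ gives $(1+g)V_c\le CH$. Hence $\|\partial_t^kH\|_{+\to-}=O(\mu^k)$.

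Let $P_0=1-Q$ and $R_z=(H-z)^{-1}$. Take a positively oriented contour around the selected levels, which lie in $[1,4]$, at a distance from the spectrum controlled by $\Delta$. Differentiating the resolvent gives $\|\partial_t^kR_z\|_{-\to+}=O(\mu^k)$ on this contour. For $j\ge1$ define

$$T_j=\sum_{l=1}^{j-1}P_lP_{j-l},\qquad P_j=\frac1{2\pi}\oint R_z[P_0,\dot P_{j-1}]R_z\,dz+QT_jQ-P_0T_jP_0 .$$

By induction, $\|\partial_t^kP_j\|_{-\to+}=O(\mu^{j+k})$. Also $P_j=0$ at $t_1$ and $t_2$ for $j\ge1$. We claim that

$$P_j=\sum_{l=0}^jP_lP_{j-l},\qquad [H,P_j]=i\dot P_{j-1}.\tag{20}$$

Both identities hold for $j=0$, with $P_{-1}=0$. Assume them below $j$. The Leibniz rule and the derivative of the first identity give

$$[H,T_j]=i\left(Q\dot P_{j-1}Q-P_0\dot P_{j-1}P_0\right).$$

The right side is block diagonal, so the gap forces $T_j$ to be block diagonal. The contour term in $P_j$ is off-diagonal, and its commutator with $H$ is $i[P_0,[P_0,\dot P_{j-1}]]$, the off-diagonal part of $i\dot P_{j-1}$. Adding the blocks proves (20).

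By (20), the vector $\xi=(1-\sum_{j=0}^nP_j)\psi$ satisfies

$$i\dot\xi=(H-4)\xi-i\dot P_n\psi.$$

It equals $Q\psi$ at both ends, and $\|\dot P_n\psi\|_+=O(\mu^{n+1})$. Solutions of the homogeneous equation obey

$$\frac d{dt}\|\psi\|_+^2=\dot g\,\langle V_c\rangle\le\frac{C|\dot g|}{1+g}\|\psi\|_+^2.$$

The propagator thus has norm at most $e^{C\Lambda}$ between the energy norms. Duhamel's formula gives the result. ∎
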